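\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{claim-no}{Claim}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\mi}{\setminus}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\F}{\mathbb{F}}

\title{A negative answer to a question of K\"uhn, Osthus and Townsend on partitions of highly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Hajnal and Thomassen showed that the vertex set of every sufficiently highly connected graph can be partitioned into two sets which both induce $k$-connected graphs. K\"uhn, Osthus and Townsend proved the analogous statement for tournaments and asked whether it holds for all digraphs. We show that it fails for every $k\geq 1$: there are digraphs of arbitrarily large strong connectivity in which, for every partition into two parts, one of the parts has a source or a sink. We also construct digraphs of arbitrarily large strong connectivity in which every directed cycle meets every subdigraph of minimum semidegree at least $2$. On the other hand, the answer becomes positive if the two parts may share an arbitrarily small fixed proportion of the vertices.
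\end{abstract}

\section{Introduction}

Answering a question of Gy\H{o}ri, Hajnal \cite{hajnal} and Thomassen \cite{th-decomp} established the following fact.

\begin{fact}\label{fact1} For every $k\geq 1$ there is an integer $K$ such that the vertex set of every $K$-connected graph can be partitioned into two sets which both induce $k$-connected graphs.
\end{fact}

One can prove this by finding two disjoint subgraphs of large minimum degree, passing to a $k$-connected subgraph of each, and then distributing the remaining vertices. None of these steps carries over directly to digraphs. Nevertheless, K\"uhn, Osthus and Townsend \cite{kot} proved that Fact \ref{fact1} remains true for the strong connectivity of tournaments, which settled a problem of Thomassen. They asked whether the restriction to tournaments is needed.

\begin{ques}[\cite{kot}]\label{question} Is there, for every $k\geq 1$, an integer $K$ such that the vertex set of every strongly $K$-connected digraph can be partitioned into two sets which both induce strongly $k$-connected digraphs?
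\end{ques}

For tournaments, the bound of \cite{kot} was improved by Kang and Kim \cite{kangkim}, and Gir\~ao and Letzter \cite{girao} showed that $K=O(k)$ suffices. For general digraphs, Question \ref{question} was recently recorded as open by Zhou, Yan and Gao \cite[Section 4]{zhou}. Thomassen \cite{th-disjoint} proved that minimum out-degree $3$ forces two disjoint cycles, so for $k=1$ one can at least find two disjoint strongly connected subdigraphs. The closest negative results that we know of concern different requirements. High strong connectivity does not force two disjoint paths with prescribed ends (Thomassen \cite{th-linked}), and it does not force a spanning strongly connected bipartite subdigraph (Bang-Jensen, Bessy, Havet and Yeo \cite{bbhy}).

We answer Question \ref{question} in the negative for every $k\geq 1$. In fact, one cannot even ensure that every vertex has an in-neighbour and an out-neighbour in its own part.

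\begin{theo}\label{thm-partition} For every $K\geq 2$ there is a strongly $K$-connected digraph whose vertex set cannot be partitioned into two sets which both induce digraphs of minimum semidegree at least $1$.
\end{theo}

One might hope that only the last step in the proof of Fact \ref{fact1} breaks down, so that two disjoint strongly $k$-connected subdigraphs still exist. Our second theorem rules this out for every $k\geq 2$.

\begin{theo}\label{thm-disjoint} For every $K\geq 2$ there is a strongly $K$-connected digraph in which every cycle shares a vertex with every subdigraph of minimum semidegree at least $2$.
\end{theo}

Together with \cite{th-disjoint}, this shows that for positive integers $s$ and $t$, high strong connectivity forces two disjoint subdigraphs of minimum semidegrees at least $s$ and $t$ if and only if $s=t=1$. The same holds with strong connectivity in place of minimum semidegree. By contrast, every $(k+3)$-connected undirected graph has a cycle whose vertices can be deleted so that a $k$-connected graph remains \cite{th-nonsep}. The digraphs in both theorems have no cycles of length at most $2K$, so they are oriented graphs. Both proofs use in-degrees as well as out-degrees, and they do not address the problem of Alon and Stiebitz on splitting under an out-degree condition alone (see \cite{alon}).

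Finally, we show that the obstruction can always be confined to a small set of vertices.

\begin{theo}\label{thm-overlap} For all $k\geq 1$ and $0<\eps<1$ there is an integer $K$ with the following property. Every strongly $K$-connected digraph $D$ on $n$ vertices has a set $Z$ of at most $\eps n$ vertices such that $D[W]$ is strongly $k$-connected whenever $Z\su W\su V(D)$.
\end{theo}

In particular, Question \ref{question} has a positive answer if the two parts are allowed to overlap in $\eps n$ vertices, and the other vertices can then be divided arbitrarily.

A related idea appears in Sauermann's proof \cite{sauermann} of a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp, which builds on work of Mousset, Noever and \v{S}kori\'c \cite{mns}. She colours part of a graph so that each colour class can be deleted without violating a minimum degree condition. The sets on which too many other vertices depend are called \emph{popular} and are left uncoloured. This idea transfers to a digraph on $n$ vertices with minimum semidegree at least $k+1$. For each vertex, fix a set of $k+1$ in-neighbours and a set of $k+1$ out-neighbours, and call a vertex popular if it lies in more than $2(k+1)/\eps$ of these sets. At most $\eps n$ vertices are popular. The others can be coloured greedily with a bounded number of colours so that no colour appears twice in one of the fixed sets. Deleting any one colour class then leaves minimum semidegree at least $k$.

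Theorem \ref{thm-overlap} gives a partial colouring of this kind for strong connectivity, with $Z$ as the uncoloured set. For Theorems \ref{thm-partition} and \ref{thm-disjoint} we build digraphs in which the popular vertices cannot be avoided. Every $K$ popular vertices of the same kind have a vertex that depends on them, while every cycle contains $K$ such popular vertices. To follow the effect of deleting a cycle, we use a directed version of the \emph{shadow} from \cite{sauermann}.

Attaching a new vertex to every $K$-set is a familiar device, used for example in \cite{th-even}. The difficulty is that the new vertices tend to create short cycles, which contain few popular vertices. We prevent this by arranging the construction along a digraph of large girth in which all small sets have common neighbours. Such digraphs were found by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{anbalagan} in their work on Nash equilibria, using a theorem of Haight \cite{haight}.

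\textit{Organization.} Sections \ref{sect2} and \ref{sect3} contain the proofs of Theorems \ref{thm-partition} and \ref{thm-disjoint}. In Section \ref{sect4} we deduce Theorem \ref{thm-overlap} from a lemma, which is derived in Section \ref{sect5} from a theorem of Frank and Tardos. The appendix contains a proof of the form of the result of \cite{anbalagan} that we need.

\textit{Notation.} Digraphs are finite and have no loops or parallel arcs. Paths, walks and cycles are directed. We write $u\to v$ if $uv$ is an arc, $D[W]$ for the subdigraph induced by $W$, and $D-S$ for $D[V(D)\mi S]$. A digraph $D$ is \emph{strongly $k$-connected} if it has more than $k$ vertices and $D-S$ is strongly connected whenever $|S|<k$. By Menger's theorem, it then contains $k$ internally disjoint paths from any vertex to any other vertex. A digraph has \emph{minimum semidegree at least $k$} if it is non-empty and each vertex has at least $k$ in-neighbours and at least $k$ out-neighbours. Every strongly $k$-connected digraph has this property.

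\section{Proof of Theorem \ref{thm-partition}}\label{sect2}

Both of our constructions use the following lemma. It is essentially the result of \cite{anbalagan}, except that we ask for common neighbours in both directions. A proof is given in the appendix.

\begin{lem}[see \cite{anbalagan}]\label{lem-base} For every $\ell\geq 2$ there is a strongly connected digraph $\Gamma$ with the following two properties:
\begin{itemize}
\item[(i)] Every closed walk of positive length in $\Gamma$ has length greater than $\ell$.
\item[(ii)] Any set of at most $\ell$ vertices of $\Gamma$ has a common out-neighbour and a common in-neighbour.
\end{itemize}
\end{lem}

Fix $K\geq 2$ and let $\Gamma$ be given by Lemma \ref{lem-base} for $\ell=2K$. We define a digraph $D$ as follows. Take disjoint sets $H_j$ of size $2K$ for $j\in V(\Gamma)$, and call their elements \emph{hubs}. They play the role of the popular vertices. For every $j\in V(\Gamma)$ and every pair of $K$-element sets
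$$P\su \bigcup_{i\,:\,i\to j}H_i\qquad\text{and}\qquad Q\su H_j,$$
add a new vertex $v(P,Q)$ with in-neighbourhood $P$ and out-neighbourhood $Q$. There are no other vertices or arcs.

\begin{claim}\label{claim-conn1} The digraph $D$ is strongly $K$-connected.
\end{claim}
\begin{proof} Let $S\su V(D)$ with $|S|<K$. Suppose that $i\to j$ in $\Gamma$, and let $h\in H_i\mi S$ and $h'\in H_j\mi S$. There are at least $\binom{2K-1}{K-1}\geq K$ vertices $v(P,Q)$ with $h\in P$ and $h'\in Q$. One of them is not in $S$, so $h$ can reach $h'$ in $D-S$.

Each set $H_i\mi S$ is non-empty. Moreover, $\Gamma$ has a walk of positive length from any vertex to any vertex, possibly the same one. Hence all hubs outside $S$ lie in one strong component of $D-S$. Every vertex $v(P,Q)\notin S$ has an in-neighbour and an out-neighbour among these hubs, so it lies in this component too.
\end{proof}

\begin{claim}\label{claim-cycle1} Every cycle of $D$ contains more than $2K$ hubs.
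\end{claim}
\begin{proof} A cycle alternates between hubs and vertices $v(P,Q)$. If $h\in H_i$ and $h'\in H_j$ are consecutive hubs on it, then $i\to j$. So the hubs on the cycle trace out a closed walk in $\Gamma$, and the claim follows from property (i) in Lemma \ref{lem-base}.
\end{proof}

Now suppose that each vertex of $D$ is coloured red or blue, and that both colour classes induce digraphs of minimum semidegree at least $1$. Then there is a red cycle and a blue cycle. By Claim \ref{claim-cycle1} we can choose $K$ red hubs and $K$ blue hubs. By property (ii) in Lemma \ref{lem-base} there is a vertex $j$ of $\Gamma$ such that all $2K$ chosen hubs lie in $\bigcup_{i:i\to j}H_i$.

The set $H_j$ has a monochromatic subset $Q$ of size $K$, and by symmetry we may assume that $Q$ is red. Let $P$ be the set of the $K$ chosen blue hubs. The vertex $v(P,Q)$ has no red in-neighbour, so it is not red. It has no blue out-neighbour, so it is not blue either. This contradiction, together with Claim \ref{claim-conn1}, proves Theorem \ref{thm-partition}.

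\section{Proof of Theorem \ref{thm-disjoint}}\label{sect3}

In Section \ref{sect2} it was enough to find one vertex that fits into neither part. Now vertices may be discarded, so the loss of a vertex has to cause further losses. We record these using the following adaptation of the shadow from \cite[Section 4]{sauermann}.

\begin{defi}\label{defi-shadow} Let $D$ be a digraph and $S\su V(D)$. The \emph{shadow} $\sh(S)$ is the smallest set $T$ with $S\su T\su V(D)$ such that every vertex outside $T$ has at least two in-neighbours and at least two out-neighbours outside $T$.
\end{defi}

The set $V(D)$ has the required properties, and they are preserved under intersections, so the shadow is well defined. If $D-S$ has a subdigraph of minimum semidegree at least $2$ with vertex set $W$, then $\sh(S)\su V(D)\mi W$. So our task is to find a strongly $K$-connected digraph $D$ such that $\sh(V(C))=V(D)$ for every cycle $C$.

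Again fix $K\geq 2$ and let $\Gamma$ be given by Lemma \ref{lem-base} for $\ell=2K$. Take pairwise disjoint sets $X_j$ and $Y_j$ of size $K$ for $j\in V(\Gamma)$, and put $X=\bigcup_j X_j$ and $Y=\bigcup_j Y_j$. These are two kinds of popular vertices. For each $j$, let
\begin{align*}
P_{j,1},\dots,P_{j,a_j}\quad&\text{be all the $K$-element subsets of}\quad \bigcup_{i\,:\,i\to j}Y_i,\\
Q_{j,1},\dots,Q_{j,b_j}\quad&\text{be all the $K$-element subsets of}\quad \bigcup_{i\,:\,j\to i}X_i.
\end{align*}
By property (ii) in Lemma \ref{lem-base} we have $a_j,b_j\geq 1$. The same property shows that every $K$-element subset of $Y$ is one of the sets $P_{j,m}$, and every $K$-element subset of $X$ is one of the sets $Q_{j,m}$.

For each $j\in V(\Gamma)$ we take two rooted forests $O_j$ and $I_j$, all these forests being vertex-disjoint. In each of them the roots form level $0$, all leaves lie on the last level, and every other vertex has exactly $K$ children.
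\begin{itemize}
\item The forest $O_j$ has root set $X_j$ and levels $0,\dots,a_j$. Its arcs point away from the roots.
\item The forest $I_j$ has root set $Y_j$ and levels $0,\dots,b_j$. Its arcs point towards the roots.
\end{itemize}
The digraph $D$ is obtained from the union of these forests by adding, for each $j$,
\begin{itemize}
\item[(A)] all arcs from the leaves of $O_j$ to the leaves of $I_j$,
\item[(B)] all arcs from $P_{j,m}$ to level $m$ of $O_j$, for $m=1,\dots,a_j$, and
\item[(C)] all arcs from level $m$ of $I_j$ to $Q_{j,m}$, for $m=1,\dots,b_j$.
\end{itemize}

\begin{claim}\label{claim-conn2} The digraph $D$ is strongly $K$-connected.
\end{claim}
\begin{proof} Let $S\su V(D)$ with $|S|<K$. In this proof, all paths are taken in $D-S$. In each of the forests, every vertex which is not a leaf has a child outside $S$. Hence every vertex of $O_j-S$ can reach a leaf of $O_j$, and every vertex of $I_j-S$ can be reached from a leaf of $I_j$. Using the arcs in (A), we see that
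\begin{equation}\label{eq-module}
\text{every vertex of $O_j-S$ can reach every vertex of $I_j-S$.}
\end{equation}

Suppose that $i\to j$ in $\Gamma$. Then $Y_i=P_{j,m}$ for some $m$, so each vertex of $Y_i$ sends arcs to all of level $m$ of $O_j$. Both $Y_i$ and this level have at least $K$ vertices, so there is an arc from $I_i-S$ to $O_j-S$. As $\Gamma$ is strongly connected, repeated use of (\ref{eq-module}) shows that, for all $i,j\in V(\Gamma)$, every vertex of $O_i-S$ can reach every vertex of $I_j-S$.

Finally, every vertex of $\bigcup_i V(I_i)$ has at least $K$ out-neighbours in $\bigcup_j V(O_j)$. We have just seen this for the roots, and for the other vertices it follows from (C). Symmetrically, every vertex of $\bigcup_j V(O_j)$ has at least $K$ in-neighbours in $\bigcup_i V(I_i)$. So for any two vertices $u$ and $v$ of $D-S$, the vertex $u$ can reach some $O_i-S$, and $v$ can be reached from some $I_j-S$. Therefore $u$ can reach $v$.
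\end{proof}

\begin{claim}\label{claim-cycle2} Every cycle of $D$ contains at least $K$ vertices of $X$ or at least $K$ vertices of $Y$.
\end{claim}
\begin{proof} The arcs of the forests together with the arcs in (A) form an acyclic digraph, and each of these arcs stays within one of the sets $V(O_j)\cup V(I_j)$. Each arc in (B) or (C) leads from $V(I_i)$ to $V(O_j)$ for some arc $i\to j$ of $\Gamma$. So the arcs of types (B) and (C) on a cycle trace out a closed walk of positive length in $\Gamma$. By property (i) in Lemma \ref{lem-base}, there are more than $2K$ of them. Arcs of type (B) have their tails in $Y$, and arcs of type (C) have their heads in $X$. Since different arcs of a cycle have different tails and different heads, the claim follows.
\end{proof}

Now let $C$ be any cycle of $D$ and let $T=\sh(V(C))$.

\begin{claim}\label{claim-spread} If $P_{j,m}\su T$, then $X_j\su T$. If $Q_{j,m}\su T$, then $Y_j\su T$.
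\end{claim}
\begin{proof} Suppose that $P_{j,m}\su T$. The in-neighbours of a vertex on level $m$ of $O_j$ are its parent and the elements of $P_{j,m}$. At most one of them lies outside $T$, so by Definition \ref{defi-shadow} all of level $m$ lies in $T$. The only out-neighbours of a vertex on one of the levels $0,\dots,m-1$ of $O_j$ are its children. Hence the levels $m-1,m-2,\dots,0$ lie in $T$ as well, and so $X_j\su T$.

The second statement is symmetric. If $Q_{j,m}\su T$, then each vertex on level $m$ of $I_j$ has at most one out-neighbour outside $T$, and so lies in $T$. The only in-neighbours of a vertex on an earlier level of $I_j$ are its children, and we obtain $Y_j\su T$.
\end{proof}

If $i\to j$ in $\Gamma$, then $Y_i$ is one of the sets $P_{j,m}$ and $X_j$ is one of the sets $Q_{i,m}$. So Claim \ref{claim-spread} gives
\begin{equation}\label{eq-spread}
Y_i\su T\quad\Longleftrightarrow\quad X_j\su T\qquad\text{whenever }i\to j.
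\end{equation}
Any two vertices of $\Gamma$ have a common out-neighbour and a common in-neighbour. It therefore follows from (\ref{eq-spread}) that if $T$ contains one of the sets $X_j$ or $Y_j$, then it contains all of these sets.

By Claim \ref{claim-cycle2}, the set $V(C)\su T$ contains a $K$-element subset of $Y$ or of $X$, that is, one of the sets $P_{j,m}$ or $Q_{j,m}$. By Claim \ref{claim-spread}, the set $T$ contains $X_j$ or $Y_j$ for some $j$, and hence $X\cup Y\su T$. Applying Claim \ref{claim-cycle2} once more, we see that $D-T$ is acyclic. But every vertex of $D-T$ has an out-neighbour in $D-T$, so we must have $T=V(D)$. Together with Claim \ref{claim-conn2}, this proves Theorem \ref{thm-disjoint}.

\section{Proof of Theorem \ref{thm-overlap}}\label{sect4}

Call a set $Z_0$ of vertices of a digraph \emph{$k$-dominating} if every vertex outside $Z_0$ has at least $k$ in-neighbours and at least $k$ out-neighbours in $Z_0$. Small $k$-dominating sets are easy to find. The following lemma, which we prove in Section \ref{sect5}, allows us to connect them using few additional vertices.

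\begin{lem}\label{lem-connect} Let $K\geq k\geq 1$, let $D$ be a strongly $K$-connected digraph on $n$ vertices, let $Z_0$ be a $k$-dominating set and let $r\in Z_0$. Then there is a set $R\su V(D)$ with
$$|R|\leq k\left(|Z_0|+\frac{kn}{K}\right)$$
such that $D[Z_0\cup R]$ contains $k$ internally disjoint paths from $r$ to $z$ for every $z\in Z_0\mi\{r\}$.
\end{lem}

Put $q=\eps/(10k^2)$. Choose $K$ so large that $k+1\leq qK$, that $2k^3/K\leq \eps/10$, and that a binomial random variable with parameters $K$ and $q$ is smaller than $k$ with probability at most $q/2$. Let $D$ be a strongly $K$-connected digraph on $n$ vertices, and note that $n>K$.

Select each vertex independently with probability $q$. Then add all vertices which have fewer than $k$ selected in-neighbours or fewer than $k$ selected out-neighbours. The resulting set is $k$-dominating and has expected size at most $2qn$. Fixing an outcome of at most this size and adding at most $k+1\leq qn$ further vertices, we obtain a $k$-dominating set $Z_0$ with $k+1\leq |Z_0|\leq 3qn$.

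Fix distinct vertices $r_1,\dots,r_k\in Z_0$. For each of them, apply Lemma \ref{lem-connect} both to $D$ and to the digraph obtained by reversing all arcs of $D$. Let $Z$ be the union of $Z_0$ and the $2k$ resulting sets. Then
$$|Z|\leq |Z_0|+2k^2\left(|Z_0|+\frac{kn}{K}\right)\leq 9k^2qn+\frac{2k^3}{K}n\leq \eps n.$$

Now let $Z\su W\su V(D)$, so that $|W|>k$, and let $S\su W$ with $|S|<k$. Some $r_i$ is not in $S$. In $D[W]-S$, this vertex can reach and be reached from every vertex of $Z_0\mi S$. Every other vertex of $W\mi S$ has an in-neighbour and an out-neighbour in $Z_0\mi S$. Hence $D[W]-S$ is strongly connected, which proves Theorem \ref{thm-overlap}.

\section{Proof of Lemma \ref{lem-connect}}\label{sect5}

Let $F$ be a digraph with a distinguished vertex $r$. Call $F$ \emph{$k$-connected from $r$} if it contains $k$ internally disjoint paths from $r$ to each other vertex. For disjoint sets $A,S\su V(F)\mi\{r\}$ with $A\neq\emptyset$, let $E_F(A,S)$ be the set of arcs from $V(F)\mi(A\cup S)$ to $A$. By Menger's theorem, $F$ is $k$-connected from $r$ if and only if $|S|+|E_F(A,S)|\geq k$ for all such pairs $(A,S)$. We use the following integrality theorem, which goes back to Frank and Tardos \cite{franktardos}. See Frank \cite{frank} for a treatment in terms of these inequalities.

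\begin{theo}[\cite{franktardos,frank}]\label{thm-ft} Suppose that each arc $e$ of $F$ has a cost $c(e)\geq 0$ and a weight $x(e)\in[0,1]$, and that
\begin{equation}\label{eq-lp}
|S|+\sum_{e\in E_F(A,S)}x(e)\geq k
\end{equation}
for all disjoint $A,S\su V(F)\mi\{r\}$ with $A\neq\emptyset$. Then $F$ has a spanning subdigraph which is $k$-connected from $r$ and whose arcs have total cost at most $\sum_e c(e)x(e)$.
\end{theo}

Let $D$, $Z_0$ and $r$ be as in Lemma \ref{lem-connect}. We define an auxiliary digraph $F$, whose vertices are those of $D$ together with a new vertex $w^*$ for each $w\in V(D)\mi Z_0$. Its arcs are
\begin{itemize}
\item all arcs of $D$ with at least one end in $Z_0$,
\item the arc $uw^*$ for each arc $uw$ of $D$ with $w\notin Z_0$, and
\item the arc $w^*w$ for each $w\in V(D)\mi Z_0$, which we call a \emph{toll arc}.
\end{itemize}
Toll arcs get cost $1$ and weight $k/K$. All other arcs get cost $0$ and weight $1$.

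\begin{claim}\label{claim-lp} These weights satisfy (\ref{eq-lp}).
\end{claim}
\begin{proof} First suppose that $A\su V(D)\mi Z_0$, and let $w\in A$. The vertex $w$ has $k$ in-neighbours in $Z_0$. Each of them lies in $S$ or is the tail of an arc of weight $1$ in $E_F(A,S)$, so (\ref{eq-lp}) holds.

Otherwise $A$ contains a vertex $v$ such that $v\in Z_0\mi\{r\}$ or $v=w^*$ for some $w$. Take $K$ internally disjoint paths in $D$ from $r$ to $v$ or to $w$, respectively. Replace each inner vertex $u\notin Z_0$ on these paths by $u^*$ followed by $u$. In the second case, also replace the last vertex $w$ by $w^*$. This gives $K$ internally disjoint paths from $r$ to $v$ in $F$. Each of them has an inner vertex in $S$ or an arc in $E_F(A,S)$. So each contributes at least $k/K$ to the left-hand side of (\ref{eq-lp}), and no vertex or arc is counted twice.
\end{proof}

By Theorem \ref{thm-ft}, there is a spanning subdigraph $F'$ of $F$ which is $k$-connected from $r$ and has at most $kn/K$ toll arcs. Choose such an $F'$ with as few arcs as possible.

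\begin{claim}\label{claim-indegree} Every vertex has in-degree at most $k$ in $F'$.
\end{claim}
\begin{proof} Clearly no arc of $F'$ enters $r$. Suppose that $v\neq r$ has in-degree greater than $k$. Take $k$ internally disjoint paths from $r$ to $v$ in $F'$, and delete an arc entering $v$ which lies on none of them. This can only change $E_{F'}(A,S)$ if $v\in A$. In that case the $k$ paths show that we still have $|S|+|E_{F'}(A,S)|\geq k$. So the digraph is still $k$-connected from $r$, which contradicts the choice of $F'$.
\end{proof}

Let $B$ consist of $Z_0$ and the tails of all toll arcs of $F'$. Let $R$ be the set of all vertices of $D$ that have an out-neighbour in $B$ in the digraph $F'$. By Claim \ref{claim-indegree},
$$|R|\leq k|B|\leq k\left(|Z_0|+\frac{kn}{K}\right).$$

Let $z\in Z_0\mi\{r\}$ and take $k$ internally disjoint paths from $r$ to $z$ in $F'$. Every vertex $w^*$ on one of these paths is followed by $w$, and so lies in $B$. Every vertex of $V(D)\mi Z_0$ on one of the paths is followed by a vertex of $Z_0$ or by a vertex $w^*$, and so lies in $R$. Omitting the vertices $w^*$ therefore gives $k$ internally disjoint paths from $r$ to $z$ in $D[Z_0\cup R]$. This proves Lemma \ref{lem-connect}.

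\section*{Appendix}

In this appendix we prove Lemma \ref{lem-base}. As in \cite{anbalagan}, the digraph $\Gamma$ is a Cayley digraph built from a set with many differences and no short zero sums. To construct this set we follow Ruzsa's approach \cite{ruzsa} to Haight's theorem \cite{haight}, working in a vector space instead of a cyclic group.

Put $g=\ell^2$ and fix a prime $p>g$.

\begin{claim-no} For each $r=0,\dots,g$ there are a finite vector space $U$ over $\F_p$ and a function $\varphi\colon U\to U$ such that
$$\sum_{i=1}^{m}\big(a_i\varphi(x_i)+b_ix_i\big)\neq 0$$
whenever $1\leq m\leq r$, $x_1,\dots,x_m\in U$, $b_1,\dots,b_m\in\F_p$, and $a_1,\dots,a_m$ are positive integers with sum at most $g$.
\end{claim-no}
\begin{proof} We use induction on $r$. For $r=0$ take $U=\{0\}$. Now let $r\geq 1$ and suppose that $U$ and $\varphi$ work for $r-1$. Let $\mathcal{T}$ be the finite set of all sequences $\tau=(u_i,a_i,b_i)_{i=1}^{r}$ in which $u_1,\dots,u_r$ are distinct elements of $U$, the $b_i$ lie in $\F_p$, and the $a_i$ are positive integers with sum at most $g$. Put $U'=U\times\F_p^{\mathcal{T}}$. For $(u,y)\in U'$ define $\varphi'(u,y)=(\varphi(u),z)$, where for $\tau=(u_i,a_i,b_i)_{i=1}^{r}$ we set
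$$z_\tau=\begin{cases}a_i^{-1}(1-b_iy_\tau)&\text{if }u=u_i,\\ 0&\text{if }u\notin\{u_1,\dots,u_r\}.\end{cases}$$
This is well defined, because the $u_i$ are distinct and $1\leq a_i<p$.

Consider a sum as in the claim for $U'$ and $\varphi'$, and let $u_i\in U$ be the first component of $x_i$. Suppose that $u_1,\dots,u_m$ take at most $r-1$ different values. After collecting the terms with equal $u_i$, the induction hypothesis shows that the first component of the sum is non-zero. Otherwise $m=r$ and $\tau=(u_i,a_i,b_i)_{i=1}^{r}$ belongs to $\mathcal{T}$. Then each of the $r$ summands has $\tau$-coordinate $1$. So the $\tau$-coordinate of the sum is $r$, which is non-zero in $\F_p$.
\end{proof}

Take $U$ and $\varphi$ as in the claim for $r=g$, and let
$$A=\{\varphi(x)\,:\,x\in U\}\cup\{\varphi(x)+x\,:\,x\in U\}.$$
By the claim, no non-empty sum of at most $g$ elements of $A$ is zero, even if repetitions are allowed. Let $B$ be the set of all sums of exactly $\ell$ elements of $A$, again allowing repetitions. Let $\Gamma$ be the digraph on $U$ in which $x\to y$ if and only if $y-x\in B$.

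A closed walk of length $m$ with $1\leq m\leq \ell$ would give $m\ell\leq g$ elements of $A$ with sum zero. So $\Gamma$ has no loops and satisfies property (i).

For property (ii), let $x_1,\dots,x_\ell\in U$ be not necessarily distinct. Put $\alpha_i=\varphi(x_i)+x_i$ and $\beta_i=\varphi(x_i)$, so that $\alpha_i,\beta_i\in A$ and $x_i=\alpha_i-\beta_i$. Let $y=\sum_{j}\alpha_j$ and $y'=-\sum_{j}\beta_j$. For every $i$ we have
$$y-x_i=\beta_i+\sum_{j\neq i}\alpha_j\in B\qquad\text{and}\qquad x_i-y'=\alpha_i+\sum_{j\neq i}\beta_j\in B.$$
So $y$ is a common out-neighbour and $y'$ is a common in-neighbour of $x_1,\dots,x_\ell$.

Finally, property (ii) shows that the underlying graph of $\Gamma$ is connected. Every arc $x\to x+b$ lies on the cycle $x,x+b,\dots,x+(p-1)b$. Hence $\Gamma$ is strongly connected, and Lemma \ref{lem-base} is proved.

\end{document}
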